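\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\alp{\boldsymbol\alpha}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cQ{\mathcal Q}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\sC{\mathsf C}
\newcommand\sK{\mathsf K}
\newcommand\gS{\mathfrak S}
\newcommand\gC{\mathfrak C}
\newcommand\eps{\varepsilon}
\newcommand\od{\mathrm{od}}
\newcommand\chim{\chi_{(-\infty;0)}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ex{Ex}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf The stable polarized vacuum in the Bogoliubov-Dirac-Fock approximation, uniformly in the cut-off}
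\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bogoliubov-Dirac-Fock model describes Dirac's vacuum in an external electrostatic field, with coupling constant $\alpha$ and ultraviolet cut-off $\Lambda$. We prove that its energy, exchange term included, has a unique and neutral minimizer under conditions on the nuclear charge $Z$ which involve neither $\Lambda$ nor the size of the nuclei. Point nuclei are allowed.

If $\alpha Z$ is below a universal constant, this holds in the whole stability range $\alpha\le4/\pi$, endpoint included. If $\alpha$ is small, it holds for spherical nuclei whenever $\alpha Z\le b<1$. Neither $4/\pi$ nor $1$ can be increased. We also prove that the fixed-point algorithm of Hainzl, Lewin and S\'er\'e converges independently of $\Lambda$, as they conjectured.
\end{abstract}

\section{Introduction}

In units where $\hbar=c=m_e=1$, a free relativistic electron is described by the Dirac operator $D^0=-i\alp\cdot\nabla+\beta$ on $L^2(\R^3,\C^4)$, and the free vacuum by the projector $P^0=\chim(D^0)$. An external density of charge $n$ deforms $P^0$ into another projector $P$. In the Bogoliubov-Dirac-Fock (BDF) approximation of Chaix and Iracane \cite{CI}, the difference $Q=P-P^0$ minimizes an energy and solves
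\begin{equation}\label{scf}
P=\chim(D_Q),\qquad D_Q=D^0+\alpha(\rho_Q-n)*\frac1{|\cdot|}-\alpha\frac{Q(x,y)}{|x-y|}.
\end{equation}
Here $\rho_Q(x)=\tr_{\C^4}Q(x,x)$. This density only makes sense with a cut-off, so all operators are compressed to the space $\cH_\Lambda$ of spinors with momenta $|p|\le\Lambda$. Without external field, $P^0$ is stable for $\alpha\le4/\pi$, and this constant is sharp \cite{CIL,BBHS,HRS}.

Hainzl, Lewin and S\'er\'e \cite[Theorem 3]{HLS1} constructed a unique and neutral minimizer by a fixed-point algorithm, assuming
\begin{equation}\label{old1}
2\sqrt\pi\,\alpha\|n\|_\gC\le b<1,\qquad \alpha\le\alpha_b(\Lambda)\sim\frac{C(1-b)}{\sqrt{\log\Lambda}},
\end{equation}
where $\|n\|_\gC^2=\|n\|^2_{L^2}+\|n\|^2_{\dot H^{-1}}$. They expected their algorithm to converge independently of $\Lambda$ \cite[Section 2.5]{HLS1}. In \cite{HLS2} they obtained a minimizer for all $\alpha<4/\pi$ by a variational method. They proved it to be unique and neutral if
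\begin{equation}\label{old2}
\alpha\left(\frac\pi2\sqrt{\frac{\alpha/2}{1-\alpha\pi/4}}+\pi^{1/6}2^{11/6}\right)D(n,n)^{1/2}\le1-\frac{\alpha\pi}4,
\end{equation}
where $D(n,n)$ is the Coulomb self-energy. The fixed-point method was developed further by Sok \cite{Sok}, in a variant of the model, and by Sabin \cite{Sab}, who treated strong fields with a fixed regular profile. Both require $\alpha\log\Lambda$ to be small. For the model without exchange term, see \cite{GLS1,GLS2}.

Condition \eqref{old2} degenerates as $\alpha\to4/\pi$. It also depends on the size of the nucleus. For a charge $Z$ of radius $r$ it requires $\alpha Z\lesssim\sqrt r$, and for a point charge it requires $\alpha Z\lesssim\Lambda^{-1/2}$, whereas the natural threshold is $\alpha Z=1$.

In this paper we remove these restrictions. Theorem \ref{th1} covers all $\alpha\le4/\pi$, under a smallness condition which is implied both by $\alpha Z\ll1$ and by $\alpha D(n,n)^{1/2}\ll1$. Theorem \ref{th2} gives the convergence of the algorithm, uniformly in $\Lambda$, for all $\alpha<4/\pi$ and weak fields. Theorem \ref{th3} treats small $\alpha$ and strong fields. It eliminates $\Lambda$ from \eqref{old1}, and it reaches the threshold $\alpha Z=1$. Our constants are not computed, so we make no claim about the value $\alpha=1/137$, nor about the numerical range of \eqref{old2}. We do not treat the case where $\alpha$ and $\alpha Z$ are both of order one.

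Several ingredients come from earlier work. The fixed-point map is that of \cite{HLS1}, and global minimality rests on an inequality of \cite{BBHS}. The linear exchange term was first resummed in \cite{Sok}, and the screened potential was used as a reference in \cite{Sab}. Our block norms are of the convolution-dominated type of \cite{Bas}. The new points are a scale-invariant theory of the spectral projector, the inversion of the linearized equation up to $\alpha=4/\pi$, and a nonperturbative cancellation in the density.

Section \ref{s2} contains the statements. The estimates common to all proofs are in Section \ref{s3}. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s4}, and Theorem \ref{th3} in Section \ref{s5}.

\section{Model and main results}\label{s2}

\subsection{The Bogoliubov-Dirac-Fock model}

We write $\widehat\rho(k)=\int e^{-ik\cdot x}\rho(x)\,dx$ and
$$D(f,g)=\frac1{2\pi^2}\int\frac{\overline{\widehat f(k)}\,\widehat g(k)}{|k|^2}\,dk,\qquad \Ex(Q)=\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy.$$
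The norm of the Schatten class $\gS_r$ is $\|\cdot\|_r$. For a projector $P$ we put $P^\perp=1-P$ and $\tr_PA=\tr(PAP)+\tr(P^\perp AP^\perp)$. The BDF energy is
$$\cE(Q)=\tr_{P^0}(D^0Q)-\alpha D(\rho_Q,n)+\frac\alpha2D(\rho_Q,\rho_Q)-\frac\alpha2\Ex(Q).$$
It is defined on the set $\mathcal G_\Lambda$ of all $Q\in\gS_2(\cH_\Lambda)$ such that $0\le P^0+Q\le1$, $\rho_Q\in\gC$, and the two terms of $\tr_{P^0}Q$ are traces of trace class operators. A projector $P$ is a \emph{BDF-stable vacuum} if $P-P^0$ minimizes $\cE$ on $\mathcal G_\Lambda$. It is \emph{neutral} if $\tr_{P^0}(P-P^0)=0$.

We use two known facts. If $P$ is a projector and $Q=P-P^0\in\gS_2$, then $\tr_{P^0}Q$ is well defined and equals the integer $\tr Q^3$ \cite[Lemma 2]{HLS1}. If moreover $n,\rho_Q\in\gC$ and \eqref{scf} holds, then
\begin{equation}\label{bbhs}
\cE(Q+\gamma)-\cE(Q)\ge\tr(|D_Q|\gamma^2)-\frac\alpha2\Ex(\gamma)\qquad\text{whenever }Q+\gamma\in\mathcal G_\Lambda.
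\end{equation}
This follows from the expansion of $\cE$ in \cite[Section 3.3]{HLS1} and from the inequality $\gamma^2\le P^\perp\gamma P^\perp-P\gamma P$ of \cite{BBHS}.

Only frequencies $|k|\le2\Lambda$ enter the model, so we restrict the Fourier transforms of all densities to this ball. We measure densities by
$$\|\rho\|_*=\big\|\widehat\rho/|k|\big\|_X,\qquad\|f\|_X^2=\sup_{K\ge1}\frac1{4\pi K}\int_{|k|\le K}|f(k)|^2dk.$$
A restricted density with $\|\rho\|_*<\infty$ belongs to $\gC$. When $n$ is a finite signed measure, $Z=|n|(\R^3)$ denotes its total variation. We have
\begin{equation}\label{compare}
\|n\|_*\le Z,\qquad\|n\|_*^2\le\frac\pi2D(n,n).
\end{equation}

\subsection{The whole stability range}

To first order, the potential $\nu*|\cdot|^{-1}$ induces in the vacuum the density with Fourier transform $-B_\Lambda(k)\widehat\nu(k)$. The function $B_\Lambda\ge0$ is given by \eqref{B} below, and grows like $\frac2{3\pi}\log\Lambda$. We introduce the running coupling constant
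$$a(k)=\frac\alpha{1+\alpha B_\Lambda(k)}\le\alpha,$$
and let $a$ and $B_\Lambda$ act on densities as Fourier multipliers.

\begin{thm}[Existence of a unique BDF-stable vacuum]\label{th1}
There is a universal constant $\eps_0>0$ with the following property. Let $0<\alpha\le4/\pi$, $\Lambda>0$ and $\|an\|_*\le\eps_0$. Then $\cE$ has exactly one minimizer $Q$ on $\mathcal G_\Lambda$. The operator $P=P^0+Q$ is a projector, it solves \eqref{scf}, and it is neutral.
\end{thm}

By \eqref{compare}, the theorem applies to every measure with $\alpha Z\le\eps_0$.

\begin{remark}
The range of $\alpha$ is optimal. For $\alpha>4/\pi$, $n=0$ and $\Lambda$ large, $\cE$ takes negative values \cite{CIL,HRS}. A minimizer would then be nonzero, and its translates would be other minimizers.
\end{remark}

\subsection{The fixed-point algorithm}

With $\nu=\alpha\rho'$, the algorithm of \cite[Section 2.5]{HLS1} starts from $(Q_0,\nu_0)=(0,-\alpha n)$ and reads
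\begin{equation}\label{algo}
\left\{\begin{array}{l}
\displaystyle Q_{j+1}=\chim\Big(D^0+\nu_j*\frac1{|\cdot|}-\alpha\frac{Q_j(x,y)}{|x-y|}\Big)-P^0,\\[2mm]
\nu_{j+1}=a\big(\rho_{Q_{j+1}}+B_\Lambda\nu_j-n\big).
\end{array}\right.
\end{equation}
Its fixed points are the solutions of \eqref{scf}, with $\nu=\alpha(\rho_Q-n)$. We measure the error by
$$e_j=\|Q_j-Q\|_\cQ+\|\nu_j-\nu\|_*.$$
The norm $\|\cdot\|_\cQ$ is defined in Section \ref{norms}. It dominates the operator norm, and for fixed $\Lambda$ it is equivalent to the Hilbert-Schmidt norm.

\begin{thm}[Convergence for $\alpha<4/\pi$]\label{th2}
Let $0<\bar\alpha<4/\pi$ and $\sqrt{\pi\bar\alpha/4}<r<1$. There are $\eps,C>0$, depending only on $\bar\alpha$ and $r$, such that for $0<\alpha\le\bar\alpha$, $\Lambda>0$ and $\alpha\|n\|_*\le\eps$, the sequence \eqref{algo} converges to the vacuum of Theorem \ref{th1}, with $e_j\le Cr^j$.
\end{thm}

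\subsection{Strong fields and the critical charge}

Let $\mathbf 1_\Lambda$ be the projector onto $\cH_\Lambda$. For a finite measure $n$ we set
$$U=\alpha|n|*\frac1{|\cdot|},\qquad\kappa_\Lambda(n)=\big\|\sqrt U\,\mathbf 1_\Lambda(D^0)^{-1}\sqrt U\big\|.$$
By the Birman-Schwinger principle, $\kappa_\Lambda(n)<1$ means that no eigenvalue of $D^0-tU$ on $\cH_\Lambda$ reaches $0$ for $0\le t\le1$. For $n\ge0$ this is the exact condition for neutrality in the linear theory.

\begin{thm}[Strong fields]\label{th3}
Let $0<b<1$ and $M\ge1$. There are $\alpha_0,C>0$, depending only on $b$ and $M$, with the following property. Let $0<\alpha\le\alpha_0$ and $\Lambda>0$, and assume that either
\begin{enumerate}
\item[(i)] $2\sqrt\pi\,\alpha\|n\|_\gC\le b$, or
\item[(ii)] $n$ is a finite measure with $\alpha Z\le M$ and $\kappa_\Lambda(n)\le b$.
\end{enumerate}
Then the conclusions of Theorem \ref{th1} hold, and \eqref{algo} converges with $e_j\le C(C\alpha)^{(j-1)/2}$ for $j\ge1$.
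\end{thm}

Case (i) is the conjecture of \cite{HLS1}. Case (ii) is made explicit by the next result.

\begin{prop}\label{kappa}
For every $\Lambda>0$, we have $\kappa_\Lambda(n)\le\alpha Z$ if $n$ is radial, and $\kappa_\Lambda(n)\le\frac12(\frac\pi2+\frac2\pi)\alpha Z$ in general.
\end{prop}

Thus Theorem \ref{th3} covers all spherical or point nuclei with $\alpha Z\le b<1$, and all measures with $\alpha Z\le0.906$.

\begin{remark}
Ammari and Qiu \cite{AQ} recently proved that the operators $|x-y|^{-1/2}(D^0)^{-1}|x-y'|^{-1/2}$ have norm at most $1$ for all centers $y,y'$. This implies $\kappa_\Lambda(n)\le\alpha Z+\|U\|_{L^\infty}/\Lambda$. So the threshold $1$ also holds for arbitrary molecules whose nuclei are much larger than $1/\Lambda$. We have not been able to prove $\kappa_\Lambda(n)\le\alpha Z$ for all measures.
\end{remark}

\begin{remark}
The threshold $1$ cannot be increased. As $\Lambda\to\infty$, the operators $|x|^{-1/2}\mathbf 1_\Lambda(D^0)^{-1}|x|^{-1/2}$ converge strongly to an operator of norm $1$ \cite{CPV}. Given $b>1$, we may therefore fix $\Lambda$ and $\kappa\in(1;b)$ such that $H=D^0-\kappa/|x|$ is invertible on $\cH_\Lambda$ and some eigenvalues have crossed $0$. All crossings are downward, so $\bar Q=\chim(H)-P^0$ has positive charge (cf.\ \cite{H}). For $n=(\kappa/\alpha)\delta_0$, the argument giving \eqref{bbhs} shows that
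$$\cE(\bar Q+\gamma)-\cE(\bar Q)\ge\tr(|H|\gamma^2)-C_\Lambda\alpha(1+\|\gamma\|_2^2).$$
Hence minimizers tend to $\bar Q$ in $\gS_2$ as $\alpha\to0$, and the stable vacuum is charged for small $\alpha$.
\end{remark}

\section{Estimates on the spectral projector}\label{s3}

From now on $0<\alpha\le4/\pi$, and the constants $c,C>0$ never depend on $\alpha$ or $\Lambda$.

\subsection{Norms and spaces}\label{norms}

We identify an operator on $\cH_\Lambda$ with its kernel $A(p,q)$ in momentum space, extended by zero outside $\{|p|,|q|\le\Lambda\}$. In kernel estimates, $|A|$ is the Hilbert-Schmidt norm of this $4\times4$ matrix. Let $E(p)=\sqrt{1+|p|^2}$, $E=|D^0|$ and $S=D^0/E=1-2P^0$. We write $p=u+k/2$, $q=u-k/2$ and
$$\omega=\frac{E(p)+E(q)}2,\quad m=E(k/2),\quad\mu=\max(|u|,m),\quad\lambda=E(\Lambda),\quad L=1+\log\frac\lambda m.$$
Then $\mu\le\omega\le\sqrt2\mu$, $\omega\le|u|+m$ and $|S(p)-S(q)|\le C|k|/\omega$.

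Let $\sC$ be the convolution with $(2\pi^2|u|^2)^{-1}$ in the variable $u$. The compressions $V_\nu$ of $\nu*|\cdot|^{-1}$ and $R_A$ of $A(x,y)/|x-y|$ have kernels $\widehat\nu(k)/(2\pi^2|k|^2)$ and $\sC A$. The density is $\widehat{\rho_A}(k)=\int\tr_{\C^4}A\,du$. We set
$$A_\od=\tfrac12(A-SAS),\qquad\cL A=-\frac{A_\od}{2\omega},\qquad\cK A=-\cL R_A.$$
The maps $\cL$ and $\cK$ act separately on each fiber $k=\mathrm{const}$, and $A\mapsto A_\od$ is pointwise an orthogonal projection of matrices.

\medskip\noindent{\it Block norms.} For $i\ge0$ let $\Pi_i=\chi_{[2^i;2^{i+1})}(E)$ and $A_{ij}=\Pi_iA\Pi_j$. For $r=1,2,\infty$ we define
$$\|A\|_{\cA_r}=\sum_{d\in\Z}\sup_{i-j=d}2^{|i-j|/2}\|A_{ij}\|_r,\qquad\|A\|_{\cF_r}=\sum_{d\in\Z}\sup_{i-j=d}2^{-(i+j)/2}\|A_{ij}\|_r.$$
The norms $\cA_r^\Sigma$ and $\cF_r^\Sigma$ are obtained by replacing the supremum by a sum. With uniform bounds, $S,P^0\in\cA_\infty$ and $D^0\in\cF_\infty$. If $1/r''=1/r+1/r'$, H\"older's inequality gives
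\begin{equation}\label{rules}
\cA_r\cA_{r'}\subset\cA_{r''},\qquad\cA_r\cF_{r'}\subset\cF_{r''},\qquad\cF_r\cA_{r'}\subset\cF_{r''},
\end{equation}
and a product carries the superscript $\Sigma$ if one factor does. Since $\cL A=-\int_0^\infty e^{-tE}A_\od e^{-tE}dt$, the map $\cL$ is bounded from $\cF_r$ to $\cA_r$.

\medskip\noindent{\it Fiber norms.} For fixed $k$ we put
$$|A|_k=\inf_{|A|\le g_1+g_2}\Big(\int\frac{|g_1|}\mu\,du+\|\mu^2g_2\|_{L^\infty}\Big),\qquad|A|_{k,+}=\int\frac{|A|}\mu\Big(\frac\mu m\Big)^{1/4}du\ge|A|_k.$$
Let $\|A\|_\cT$ and $\|A\|_{\cT_+}$ be the $X$-norms of these two functions of $k$, and
$$\|A\|_\cQ=\|A\|_{\cA_2}+\|A\|_\cT,\qquad\|A\|_{\cQ_+}=\|A\|_{\cA_2}+\|A\|_{\cT_+}.$$
The singular value decomposition gives $\int|A_{ij}|\,du\le\|A_{ij}\|_1$. On the support of $A_{ij}$ we have $\mu\asymp2^{\max(i,j)}$, and only $O(L)$ values of $\max(i,j)$ occur for a given $k$. Summing over blocks, we find $|A|_{k,+}\le C\|A\|_{\cA_1}/m$ and
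\begin{equation}\label{tc}
\|A\|_{\cQ_+}\le C\|A\|_{\cA_1},\qquad|\widehat{\rho_A}(k)|\le CL\|A\|_{\cA_1}.
\end{equation}

Finally, $\cX$ is the Banach space of pairs $z=(\Gamma,\nu)$, with $\Gamma$ self-adjoint and $\nu$ real, normed by $\|z\|=\|\Gamma\|_\cQ+\|\nu\|_*$. The norm of $\cX_+$ is $\|\Gamma\|_{\cQ_+}+\|\nu\|_*$. We write $W_z=V_\nu-R_\Gamma$.

\subsection{First order terms}

The operator $\sC$ is the Riesz potential $(-\Delta_u)^{-1/2}$. For a spherical harmonic $Y_\ell$ we have the classical formulas
\begin{equation}\label{riesz}
\sC\big(Y_\ell|u|^{-2}\big)=c_\ell Y_\ell|u|^{-1},\qquad\sC|u|^{-2\pm1/4}=4\tan(\pi/8)\,|u|^{-1\pm1/4}.
\end{equation}
The sequence $c_\ell$ decreases, $c_0=\pi/2$ and $c_1=2/\pi$. Note that $4\tan(\pi/8)>\pi/2$.

For fixed $k$, we let $\sK=\frac2{\pi\mu}\sC$ act on scalar functions on the ball $|u|\le\lambda$. It is symmetric and nonnegative on $L^2(\mu\,du)$, and $|\cK A|\le\frac\pi4\sK|A|$ pointwise.

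\begin{lemma}\label{kato}
With $\tau=m/\mu+\mu/\lambda$, we have $\sK\mu^{-2}\le(1-c\tau)\mu^{-2}$. Consequently
\begin{equation}\label{schur}
|\cK A|_k\le\frac\pi4|A|_k,\qquad\langle g,(1-\sK)g\rangle_{L^2(\mu\,du)}\ge c\int m|g|^2du.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi=|u|^{-2}-\mu^{-2}\chi(|u|\le\lambda)$ is nonnegative. It is at least $3/m^2$ for $|u|\le m/2$ and equals $|u|^{-2}$ for $|u|>\lambda$. For $m\le|u|\le\lambda$, \eqref{riesz} therefore gives
$$(1-\sK)\mu^{-2}=\frac2{\pi|u|}\sC\psi\ge\frac c{|u|}\Big(\frac m{|u|^2}+\frac1\lambda\Big).$$
For $|u|\le m$ we use that $\sC\mu^{-2}$ is maximal at the origin, where it equals $4/(\pi m)$. Thus $\sK\mu^{-2}\le8\pi^{-2}\mu^{-2}$ there, and the first claim follows.

So $\sK$ is a contraction on $\mu^{-2}L^\infty$, and by symmetry on $L^1(du/\mu)$. This gives the first bound in \eqref{schur}. The second is Schur's test with the function $\mu^{-2}$.
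\end{proof}

On each fiber we introduce the scalar product $\langle A,A'\rangle=4\pi^2\int\omega\tr_{\C^4}(A^*A')\,du$. On off-diagonal kernels ($A=A_\od$), $\cK$ is self-adjoint and $0\le\cK<\pi/4$. Let $s$ be the kernel
$$s=\frac{S(p)\big(S(p)-S(q)\big)}{8\pi^2|k|\,\omega}\,\chi(|p|,|q|\le\Lambda).$$
Since $\frac12S(p)(S(p)-S(q))$ is the off-diagonal part of the identity matrix,
\begin{equation}\label{B}
\cL V_\nu=-\frac{\widehat\nu(k)}{|k|}\,s,\qquad\widehat{\rho_A}(k)=|k|\langle s,A\rangle\ \text{ if }A=A_\od,\qquad B_\Lambda(k)=\langle s,s\rangle.
\end{equation}
We have $|s|\le C\mu^{-2}$. For $4m\le|u|\le\lambda/4$, Taylor's formula gives
$$S(p)=\frac{\alp\cdot u}{|u|}+O\Big(\frac m{|u|}\Big),\qquad S(p)-S(q)=\frac{\alp\cdot k_\perp}{|u|}+O\Big(\frac{|k|m}{|u|^2}\Big),$$
where $k_\perp$ is the part of $k$ orthogonal to $u$. Hence, for all $u\in\R^3$,
\begin{equation}\label{s0}
|s-s^0|\le\frac C{|u|^2}\min\Big(1,\frac m{|u|}+\frac{|u|}\lambda\Big),\qquad s^0=\frac{[\alp\cdot u,\alp\cdot k]}{16\pi^2|k||u|^3}.
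\end{equation}
As $|s^0|^2=|u\times k|^2/(16\pi^4|k|^2|u|^6)$, integration yields
\begin{equation}\label{aL}
B_\Lambda(k)=\frac2{3\pi}\log\frac\lambda m+O(1),\qquad\text{and so}\quad aL\le C.
\end{equation}
Moreover $|\langle s,A\rangle|\le C\int|A|\mu^{-1}du\le C\min(L|A|_k,|A|_{k,+})$. With \eqref{tc}, we obtain
\begin{equation}\label{dens}
\|a\rho_{A_\od}\|_*\le C\|A\|_\cT,\qquad\|\rho_{A_\od}\|_*\le C\|A\|_{\cT_+},\qquad\|a\rho_A\|_*\le C\|A\|_{\cA_1}.
\end{equation}

\subsection{The mean-field operator}

\begin{lemma}\label{blocks}
For every $\eps>0$,
\begin{align}
\|(V_\nu)_{ij}\|_\infty+\|[V_\nu,P^0]_{ij}\|_2&\le C2^{(i+j)/2-|i-j|}\|\nu\|_*,\label{V}\\
\|(R_A)_{ij}\|_2&\le2^{(i+j)/2-|i-j|/4}\big(\eps\|A\|_{\cA_2}+C_\eps\|A\|_\cT\big),\label{R}\\
\big\|\cL(S[W_z,A])\big\|_{\cQ_+}&\le\|z\|\big(\eps\|A\|_\cT+C_\eps\|A\|_{\cA_2}\big).\label{WA}
\end{align}
\end{lemma}

\begin{proof}
We may take $i\ge j$. On the block $(i,j)$ we have $|k|\le2^{i+2}$ and $\omega\asymp2^i$. For fixed $k$, the variable $u$ ranges over a set of measure at most $C2^{3j}$. Let $0<\delta\le1/4$.

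\medskip\noindent{\bf Step 1: The direct term.} Put $f=|\widehat\nu|/|k|$. The Cauchy-Schwarz inequality on dyadic shells gives
\begin{equation}\label{L1}
\int_{|k|\le K}f|k|^{-\theta}dk\le CK^{2-\theta}\|f\|_X\qquad(K\ge1,\ \theta=1\text{ or }5/4).
\end{equation}
Split $V_\nu=V'+V''$, where $V'$ is the part with $|k|\le\delta\omega$. The kernels of $\delta V''$ and $[V_\nu,P^0]$ are bounded by $Cf/\omega$, whose block $(i,j)$ has Hilbert-Schmidt norm at most $C2^{(3j-i)/2}\|f\|_X$. The block $V'_{ij}$ vanishes for $i-j>1$, and its operator norm is at most $C2^i\|f\|_X$ by \eqref{L1}. This proves \eqref{V}, and also $\|V''\|_{\cF_2}\le C_\delta\|\nu\|_*$.

The argument uses neither the cut-off nor the phase of $\widehat\nu$. It thus also shows that, as operators on $L^2(\R^3,dp)$,
\begin{equation}\label{form}
\text{the convolution with }f/|k|\text{ is bounded by }C\|f\|_XE(p).
\end{equation}

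\noindent{\bf Step 2: The exchange term.} Split the convolution $\sC A$ according to whether $|u-u'|\le\delta2^i$. The near part only involves $(\Pi_{i-1}+\Pi_i+\Pi_{i+1})A$. By Young's inequality it maps $L^2_u$ to $L^4_u$ with norm $C(\delta2^i)^{1/4}$. By H\"older's inequality, it contributes at most $C\delta^{1/4}2^{i/4+3j/4}\|A\|_{\cA_2}$. With $\mu'=\max(|u'|,m)$, the far part is bounded pointwise by
$$C_\delta\int\frac{|A(u',k)|}{\mu'^2+2^{2i}}\,du'\le C_\delta2^{-i}|A|_k.$$
It contributes at most $C_\delta2^{(3j-i)/2}\|A\|_\cT$. This proves \eqref{R}.

\medskip\noindent{\bf Step 3: The bilinear term.} The $\cA_2$-norm in \eqref{WA} is controlled by \eqref{rules}, since $W_z\in\cF_\infty$. As $V''$ and $R_\Gamma$ lie in $\cF_2$, their contributions are bounded in $\cA_1$ by $C_\delta\|z\|\|A\|_{\cA_2}$, and \eqref{tc} applies.

It remains to treat $V'A$, the case of $AV'$ being symmetric. In the integral $\int V'(p,p-l)A(p-l,q)\,dl$, the value $\mu'$ of $\mu$ at $(p-l,q)$ satisfies $\mu'\asymp\mu$ and $\mu'\ge c|l|/\delta$. Put $h(k)=|A|_k$. For $t\ge m$ we have $\int_{\mu\ge t}|A|\mu^{-7/4}du\le Ct^{-3/4}h(k)$. Therefore
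\begin{align*}
|\cL(SV'A)|_{k,+}&\le\frac C{m^{1/4}}\int\frac{f(l)h(k-l)\,dl}{|l|\,\big(|l|/\delta+m(k-l)\big)^{3/4}}\\
&\le\frac{C\delta^{1/4}}{m^{1/4}}\int\frac{f(l)h(k-l)\,dl}{|l|^{5/4}(|l|+m)^{1/2}}.
\end{align*}
We estimate the last expression in $L^2(K\le m<2K)$, for $K\ge1$, in units of $C\delta^{1/4}\|f\|_X\|h\|_X$. The region $|l|\le K$ contributes $K^{1/2}$, by Young's inequality and \eqref{L1}. A shell $|l|\asymp K'\ge K$ contributes $K^{-1/4}K'^{-3/4}$ pointwise, by the Cauchy-Schwarz inequality. The sum over dyadic $K'$ is of order $1/K$, which again gives $K^{1/2}$ in $L^2$. Hence $\|\cL(SV'A)\|_{\cT_+}\le C\delta^{1/4}\|\nu\|_*\|A\|_\cT$.
\end{proof}

Given $M\ge1$, we call $z\in\cX$ \emph{$M$-admissible} if $\|z\|\le M$ and
$$\big\|E^{1/2}(D^0+tW_z)^{-1}E^{1/2}\big\|\le M\qquad\text{for all }t\in[0;1].$$
By Lemma \ref{blocks}, $\|E^{-1/2}W_zE^{-1/2}\|\le C\|z\|$. So all points within distance $c/M$ of an $M$-admissible point are $2M$-admissible, and all small $z$ are $2$-admissible. For admissible $z$ we write $H=D^0+W_z$, $P=\chim(H)$, $Q_z=P-P^0$ and
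$$\Phi(G)=\int_0^\infty e^{-t|H|}\big(P^\perp GP-PGP^\perp\big)e^{-t|H|}dt.$$
For every bounded operator $Y$,
\begin{equation}\label{sylv}
\Phi([H,Y])=P^\perp YP+PYP^\perp.
\end{equation}
In the rest of this section the constants may depend on $M$.

\begin{lemma}\label{Phi}
If $z$ is $M$-admissible, then $|H|\ge cE$, and $\Phi$ has norm at most $C$ from $\cF_2$ to $\cA_2$ and from $\cF_2^\Sigma$ to $\cA_2^\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{V} and \eqref{R}, the analytic family $E^{\zeta-1/2}HE^{-\zeta-1/2}$ is bounded by $C$ for $|\zeta|\le1/8$. At $\zeta=0$ its inverse is bounded by $M$. By Cauchy's estimate there is $\sigma\in(1/2;5/8)$, depending only on $M$, such that $G=E^{\sigma-1}HE^{-\sigma}$ and $G^{-1}$ are bounded by $C$.

The numbers $t=\||H|^\sigma E^{-\sigma}\|$ and $t'=\|E^\sigma|H|^{-\sigma}\|$ are finite because of the cut-off. We have
$$|H|^\sigma E^{-\sigma}=\mathrm{sgn}(H)\,|H|^{\sigma-1}E^{1-\sigma}G,\qquad E^\sigma|H|^{-\sigma}=G^{-1}E^{\sigma-1}|H|^{1-\sigma}\mathrm{sgn}(H).$$
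With $\theta=(1-\sigma)/\sigma<1$, the Heinz inequality $\|A^\theta B^\theta\|\le\|AB\|^\theta$ for positive operators gives $t\le Ct'^\theta$ and $t'\le Ct^\theta$. Hence $t,t'\le C$, and in particular $|H|\ge cE$.

Let $\widetilde\Pi_j$ be the dyadic spectral projectors of $|H|$, the spectrum below $2$ being assigned to $j=0$. Then $\|\Pi_i\widetilde\Pi_j\|\le C2^{-\sigma|i-j|}$. Since $\sigma>1/2$, replacing $\Pi$ by $\widetilde\Pi$ changes all block norms into uniformly equivalent ones. The result now follows from $\|\widetilde\Pi_i\Phi(A)\widetilde\Pi_j\|_2\le C2^{-\max(i,j)}\|\widetilde\Pi_iA\widetilde\Pi_j\|_2$.
\end{proof}

A dot will denote the derivative with respect to $z$ in a direction $\dot z$.

\begin{prop}\label{main}
Let $z$ be $M$-admissible, $W=W_z$ and $Q=Q_z$. Then $Q\in\gS_2$, $\tr_{P^0}Q=0$ and
\begin{equation}\label{dec}
Q=\cL W+N_1+N_2,\qquad N_1=\cL(S[W,Q]),\qquad N_2=SQ^2=Q-Q_\od.
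\end{equation}
Moreover,
\begin{equation}\label{lip}
\|Q\|_\cQ\le C\|z\|,\qquad\|\dot Q\|_\cQ\le C\|\dot z\|,\qquad\|\dot N_1\|_{\cQ_+}+\|\dot N_2\|_{\cA_1}\le C\|z\|\|\dot z\|.
\end{equation}
\end{prop}

\begin{proof}
The operator $H$ is bounded and invertible, so $P$ is differentiable in operator norm. Differentiating $P^2=P$ and $[H,P]=0$, and using \eqref{sylv}, we get
$$\dot Q=-\Phi\big([\dot W,P^0]+[\dot W,Q]\big).$$
Along a segment this is a linear differential equation for $Q$. It is well posed both in $\gS_2$ and in the bounded operators. Starting from $0$ along $t\mapsto tz$, we see that $Q\in\gS_2$ and that $Q$ is differentiable in $\gS_2$. The integer $\tr Q_{tz}^3$ is continuous in $t$, hence zero. Lemmas \ref{blocks} and \ref{Phi} give $\|\dot Q\|_{\cA_2}\le C\|\dot z\|(1+\|Q\|_{\cA_2})$. By Gronwall's lemma, $\|Q\|_{\cA_2}\le C\|z\|$, and then $\|\dot Q\|_{\cA_2}\le C\|\dot z\|$.

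The equation $[H,P]=0$ reads $[D^0,Q]=-[W,P^0]-[W,Q]$. Its off-diagonal part is $Q_\od=\cL W+N_1$. The equation $P^2=P$ gives $Q-Q_\od=SQ^2$. This proves \eqref{dec}.

Now $\cL W=\cL V_\nu+\cK\Gamma$ is bounded in $\cT$ by $C\|z\|$, by \eqref{B} and \eqref{schur}. With \eqref{tc} and \eqref{WA} we obtain $\|Q\|_\cT\le C_\eps\|z\|+\eps M\|Q\|_\cT$. The last term is finite because of the cut-off, and it can be absorbed. The same argument applied to the derivative of \eqref{dec} bounds $\|\dot Q\|_\cT$. The last estimate in \eqref{lip} then follows from \eqref{WA} and \eqref{rules}.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s4}

\subsection{The equation}

For $y=(Q,\nu)\in\cX$, put $z=(\alpha Q,\nu)$. The map iterated in \eqref{algo} is
$$F(y)=\big(Q_z,\ a(\rho_{Q_z}+B_\Lambda\nu-n)\big).$$
By \eqref{dec} and \eqref{B}, we have $F(y)=(0,-an)+Ty+\mathcal N(y)$, where
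$$Ty=\big(\cL V_\nu+\alpha\cK Q,\ \alpha a\rho_{\cK Q}\big),\qquad\mathcal N(y)=\big(N_1+N_2,\ a\rho_{N_1+N_2}\big).$$
By \eqref{lip}, \eqref{tc} and \eqref{dens}, $\mathcal N(0)=0$ and, for small $\varrho$,
\begin{equation}\label{N}
\|\mathcal N(y)-\mathcal N(y')\|_{\cX_+}\le C\varrho\|y-y'\|\qquad\text{if }\|y\|,\|y'\|\le\varrho.
\end{equation}

The linear equation $(1-\zeta T)(Q,\nu)=(G,\xi)$ can be solved on each fiber. Put $J=(1-\zeta\alpha\cK)^{-1}$ and $v=\widehat\nu/|k|$. Then
\begin{equation}\label{lin}
Q=JG-\zeta vJs,\qquad d\,v=\frac{\widehat\xi}{|k|}+\zeta a\langle s,\alpha\cK JG\rangle,\qquad d=1+\zeta^2a\langle s,\alpha\cK Js\rangle.
\end{equation}
For fixed $\Lambda$, \eqref{schur} shows that $J$ is bounded on $\gS_2$ when $|\zeta|\alpha\le4/\pi$. Once $Q$ is bounded in $\cT$ and $\nu$ in $\|\cdot\|_*$, so is $Q$ in $\cA_2$. Indeed \eqref{V} and \eqref{R} give, for bounded $\zeta$,
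\begin{equation}\label{up}
\|Q\|_{\cA_2}\le\|G\|_{\cA_2}+C\|\nu\|_*+\tfrac12\|Q\|_{\cA_2}+C\|Q\|_\cT.
\end{equation}

\subsection{Inversion up to the critical coupling}

At $\alpha=4/\pi$ the bound \eqref{schur} on $|\cK A|_k$ no longer controls $J$. The next lemma shows that the sources which actually occur are harmless.

We split $\sK=\sK'+\sK''$, where $\sK'$ is the part of the kernel with $|u-u'|\le\delta\max(\mu,\mu')$. On this set $\mu\asymp\mu'$. By Schur's test we can fix $\delta$ so that $\sK'$ has norm at most $1/2$ on each of the spaces $L^1(\mu^{-3/4}du)$, $L^2(\mu\,du)$ and $\mu^{-3/2}L^\infty$. For $g\ge0$, the far part satisfies
\begin{equation}\label{far}
\sK''g\le\frac C\mu\int\frac{g(u')\,du'}{\mu^2+\mu'^2}\le C\min\Big(\frac{m^{1/4}}{\mu^{9/4}}|g|_{k,+},\ \frac{\|g\|_{L^2}}{\mu^{3/2}}\Big).
\end{equation}

\begin{lemma}\label{crit}
For $\zeta=1$ and $\alpha\le4/\pi$, we have $|JG|_k\le C|G|_{k,+}$ and $|Js|_k\le C$.
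\end{lemma}

\begin{proof}
{\bf Step 1: A supersolution.} Let $\phi=\mu^{-2}\big((m/\mu)^{1/4}+(\mu/\lambda)^{1/4}\big)$. We claim that
$$\sK\phi\ge(1+c)\phi-C\tau\mu^{-2}.$$
This is trivial unless $2m\le|u|\le\lambda/2$, since otherwise $\tau\ge1/2$. In this range we apply \eqref{riesz} to the two pure powers which make up $\phi$. Removing the regions $|u'|\le m$ and $|u'|\ge\lambda$ lowers the convolution by at most $C(m/|u|^2+1/\lambda)$. The claim follows, as $4\tan(\pi/8)>\pi/2$.

By Lemma \ref{kato}, for a large constant $C_0$ the function $\psi=C_0\mu^{-2}-\phi$ is nonnegative and satisfies $(1-\sK)\psi\ge c\phi$. Summing a telescopic series, we obtain
\begin{equation}\label{green}
(1-\sK)^{-1}\phi\le C\mu^{-2}.
\end{equation}

\noindent{\bf Step 2: The source $G$.} We have $|JG|\le(1-\sK)^{-1}|G|=g+(1-\sK)^{-1}\sK''g$, where $g=(1-\sK')^{-1}|G|$. Here $|g|_{k,+}\le2|G|_{k,+}$, and $\sK''g\le C|g|_{k,+}\phi$ by \eqref{far}. The first bound now follows from \eqref{green}.

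\medskip\noindent{\bf Step 3: The source $s$.} The function $s^0$ has angular momentum $\ell=1$, so $\sC s^0=\frac2\pi|u|s^0$. By \eqref{s0} and \eqref{riesz}, it follows that $|\sC s-\frac2\pi|u|s|\le C|u|\phi$ for $m\le|u|\le\lambda$. Since $s=s_\od$ and $0\le\omega-|u|\le m$, we deduce
$$|\cK s-s/\pi|\le C\phi.$$
For $|u|\le m$ this bound is immediate, because $\phi\ge\mu^{-2}$ there. Finally,
$$(1-\alpha/\pi)Js=s+\alpha J(\cK s-s/\pi).$$
As $\alpha/\pi\le4/\pi^2<1$, \eqref{green} gives $|Js|\le C\mu^{-2}$.
\end{proof}

For $\zeta=1$ we have $d\ge1$, because $0\le\alpha\cK<1$. Also $a|\langle s,A\rangle|\le CaL|A|_k\le C|A|_k$. So \eqref{lin}, \eqref{up} and Lemma \ref{crit} show that $(1-T)^{-1}$ is bounded from $\cX_+$ to $\cX$ by a universal constant. By \eqref{N}, if $\eps_0$ is small, the map
$$y\mapsto(1-T)^{-1}\big((0,-an)+\mathcal N(y)\big)$$
is a contraction of a ball of radius $C\eps_0$. Its fixed point satisfies $F(y)=y$. It gives a solution $P=P^0+Q$ of \eqref{scf}, which is neutral by Proposition \ref{main}. Since $\alpha\rho_Q=\nu+\alpha n$, we have $Q\in\mathcal G_\Lambda$.

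\subsection{End of the proof of Theorem \ref{th1}}

To prove minimality at $\alpha=4/\pi$ we need a remainder term in Kato's inequality. For remainders in the one-body inequality, see \cite{SSS}.

\begin{lemma}\label{sob}
For self-adjoint $\gamma\in\gS_2(\cH_\Lambda)$, let $\cD(\gamma)=\tr(E\gamma^2)-\frac2\pi\Ex(\gamma)$. Then
$$\iint m|\gamma|^2du\,dk+\sum_i2^i\|\Pi_i\gamma\|_4^2\le C\cD(\gamma).$$
\end{lemma}

\begin{proof}
Let $g=|\gamma(p,q)|$. Since $\tr(E\gamma^2)=\iint\omega g^2$ and $\sC$ has a positive kernel,
$$\cD(\gamma)\ge\int\langle g,(1-\sK)g\rangle_{L^2(\mu\,du)}dk.$$
Put $h(k)^2=\int mg^2du$. By \eqref{schur}, $\|h\|_{L^2}^2\le C\cD(\gamma)$, which is the first part of the claim. As $0\le1-\sK\le1$, the function $g_0=(1-\sK)g$ satisfies $\iint\mu g_0^2\le\cD(\gamma)$. We write $g=(1-\sK')^{-1}(g_0+\sK''g)$ and use \eqref{far}. This gives
$$g\le g_1+Cg_2,\qquad\iint\mu g_1^2\le4\cD(\gamma),\qquad g_1\ge0,\qquad g_2=h\,m^{-1/2}\mu^{-3/2}.$$

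The $\gS_4$-norm increases when a kernel is replaced by a pointwise majorant, as one sees by expanding $\tr(AA^*AA^*)$. It therefore suffices to treat the scalar kernels $g_1$ and $g_2$. For $g_1$ we use $\|\cdot\|_4\le\|\cdot\|_2$ and $E(p)\le C\mu$.

Let $h_j$ and $g_{2,j}$ be the restrictions of $h$ and $g_2$ to $2^j\le m<2^{j+1}$. The kernel $\Pi_ig_{2,j}$ is bounded by $C2^{-j/2-3\max(i,j)/2}h_j(p-q)\chi(|p|\le2^{i+1})$. Apart from the prefactor, its Hilbert-Schmidt norm is at most $C2^{3i/2}\|h_j\|_{L^2}$. Its operator norm is at most $\|h_j\|_{L^1}\le C2^{3j/2}\|h_j\|_{L^2}$. Taking the geometric mean, we find
$$2^{i/2}\|\Pi_ig_{2,j}\|_4\le C2^{-|i-j|/4}\|h_j\|_{L^2}.$$
Young's inequality on $\ell^2$ ends the proof.
\end{proof}

Let $y=(Q,\nu)$ be a small fixed point of $F$, so that $D_Q=D^0+V_\nu-\alpha R_Q$. Then
$$|D_Q|=D_Q(S-2Q)=E+V_\nu S+G,\qquad G=-\alpha R_QS-2D_QQ.$$
By \eqref{rules} and Lemma \ref{blocks}, $\|G\|_{\cF_2}\le C\|y\|$. Lemma \ref{sob} gives
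$$|\tr(G\gamma^2)|\le\sum_{i,j}\|G_{ij}\|_2\|\Pi_j\gamma\|_4\|\gamma\Pi_i\|_4\le C\|y\|\cD(\gamma).$$
Convolutions commute with translations, so \eqref{form} remains true with $E(p-q)$ in place of $E(p)$, for each fixed $q$. We apply it to the function $p\mapsto|\gamma(p,q)|$ and integrate over $q$:
$$|\tr(V_\nu S\gamma^2)|\le C\|\nu\|_*\iint E(k)|\gamma|^2\le C\|y\|\cD(\gamma).$$
Since $\alpha/2\le2/\pi$, \eqref{bbhs} now yields
$$\cE(Q+\gamma)-\cE(Q)\ge(1-C\|y\|)\cD(\gamma)\ge c\|\gamma\|_2^2$$
when $\eps_0$ is small enough. Thus $Q$ is the unique minimizer.\qed

\subsection{Proof of Theorem \ref{th2}}

Put $\vartheta=\pi\bar\alpha/4$ and choose $r'\in(\sqrt\vartheta;r)$. Constants may now depend on $\vartheta$ and $r$. Let $\zeta\in\C$ with $|\zeta|\le1/r'$. Then $|\zeta|\vartheta<\sqrt\vartheta<1$, so $J$ is bounded for the norm $|\cdot|_k$, by \eqref{schur}. Since $aB_\Lambda\le1$, the spectral theorem gives
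$$d=1+\zeta^2\int_0^\vartheta\frac{d\sigma(t)}{1-\zeta t},$$
where $\sigma$ is a nonnegative measure of mass at most $\vartheta$.

We claim that this expression never vanishes. For real $\zeta$ it is at least $1$. Suppose that it vanishes at a non-real $\zeta=1/w$, and put $d\sigma'=|w-t|^{-2}d\sigma$. Then $w+\int(\bar w-t)\,d\sigma'=0$. The imaginary part shows that $\sigma'$ is a probability measure, and the real part shows that its mean is $2\,\mathrm{Re}\,w$. Hence
$$\vartheta\ge\int|w-t|^2d\sigma'=|w|^2+\int t^2d\sigma'-\Big(\int t\,d\sigma'\Big)^2\ge r'^2,$$
a contradiction. The set of all such pairs $(\zeta,\sigma)$ is compact for the weak topology of measures, so $|d|\ge c$.

By \eqref{lin} and \eqref{up}, $(1-\zeta T)^{-1}$ is uniformly bounded on the complexification of $\cX$ for $|\zeta|\le1/r'$. Cauchy's formula gives $\|T^j\|\le Cr'^j$. For the equivalent norm $\sup_{j\ge0}r'^{-j}\|T^jy\|$, the operator $T$ has norm at most $r'$. By \eqref{N}, if $\eps$ is small, $F$ is an $r$-contraction of a ball of radius $C\eps$ which contains $(0,-\alpha n)$. Its fixed point is the unique minimizer, by the previous subsection.\qed

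\section{Proof of Theorem \ref{th3}}\label{s5}

In this section the constants may depend on $b$ and $M$.

\subsection{The nonlinear density}

For strong fields, the factor $L$ in \eqref{tc} is too large. We show that it disappears for the part of $N_2$ created by the electrostatic potential. The reason is that this potential commutes with $e^{-ik\cdot x}$.

\begin{lemma}\label{gauge}
If $z=(\Gamma,\nu)$ is $M$-admissible, then $|\widehat{\rho_{\dot N_2}}(k)|\le C(1+L\|\Gamma\|_\cQ)\|\dot z\|$.
\end{lemma}

\begin{proof}
Fix $k$ and write $Q=Q_z$, $V=V_\nu$. Let $I=\{i:8m\le2^i\le\lambda/4\}$ and
$$\Theta=e^{-ik\cdot x}\sum_{i\in I}\Pi_i.$$
This operator preserves $\cH_\Lambda$, and $\Theta_{ij}=0$ for $|i-j|>1$. Its norm is at most $C$ in $\cA_\infty$ and at most $CL$ in $\cA_\infty^\Sigma$. For a trace class operator $A$ we have $\widehat{\rho_A}(k)=\tr(e^{-ik\cdot x}A)$. The blocks $A_{ij}$ with $i\notin I$ contribute to this trace only if $2^{\max(i,j)}$ is comparable to $m$ or to $\lambda$. By \eqref{lip}, it is therefore enough to estimate $\tr(\Theta\dot N_2)$.

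\medskip\noindent{\bf Step 1: Commutators with $\Theta$.} We claim that
\begin{equation}\label{comm}
\|[\Theta,P^0]\|_{\cA_\infty^\Sigma}+\|[\Theta,D^0+V]\|_{\cF_\infty^\Sigma}+\|[\Theta,[V,P^0]]\|_{\cF_2^\Sigma}\le C.
\end{equation}
For $P^0$ and $D^0$, the weighted blocks in the column $j\in I$ are bounded by $C|k|2^{-j}$, which is summable over $I$. The other columns vanish.

Let now $G=V$ or $G=[V,P^0]$. By \eqref{V}, the weighted blocks of $[\Theta,G]$ are bounded by $C2^{-|i-j|}$. They vanish unless $i$ or $j$ is within distance $1$ of $I$. The pairs $(i,j)$ such that the interval between $i$ and $j$ comes within distance $1$ of an endpoint of $I$ have a bounded total contribution. For the remaining pairs, $i\pm1$ and $j\pm1$ lie in $I$, and the kernel of $[\Theta,G]$ is $G(p+k,q)-G(p,q-k)$. This vanishes for $G=V$. For $G=[V,P^0]$ it equals
$$V(p',q)\big(\Delta(q)-\Delta(p')\big),\qquad p'=p+k,\qquad\Delta(q)=P^0(q)-P^0(q-k).$$
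In this region $|\Delta|\le C|k|/E$ and $|\nabla\Delta|\le C|k|/E^2$. Hence
$$|\Delta(q)-\Delta(p')|\le C|k|2^{-\min(i,j)}\frac{|p'-q|}{\omega(p',q)}.$$
By Step 1 of the proof of Lemma \ref{blocks}, the weighted block is bounded by $C|k|2^{-\min(i,j)-|i-j|}$. This is summable over $I\times I$, and \eqref{comm} follows.

\medskip\noindent{\bf Step 2: The commutator $Y=[\Theta,Q]$.} Commuting $\Theta$ with the identity $[H,Q]=-[W_z,P^0]$ gives
$$[H,Y]=-[[\Theta,H],Q]-[\Theta,[W_z,P^0]].$$
We use \eqref{comm} for $D^0+V$, and $\|\Theta\|_{\cA^\Sigma_\infty}\le CL$ together with \eqref{R} for $R_\Gamma$. Thus the right-hand side is bounded in $\cF_2^\Sigma$ by $C(1+L\|\Gamma\|_\cQ)$. By \eqref{sylv} and Lemma \ref{Phi}, $P^\perp YP+PYP^\perp$ obeys the same bound in $\cA_2^\Sigma$.

Put $Y^0=[\Theta,P^0]$. Since $P[\Theta,P]P=0$ and $P^0Y^0P^0=0$, we have
$$PYP=-PY^0P=-QY^0P-P^0Y^0Q.$$
This is bounded in $\cA_2^\Sigma$ by \eqref{comm}, and so is $P^\perp YP^\perp$. Hence $\|Y\|_{\cA_2^\Sigma}\le C(1+L\|\Gamma\|_\cQ)$.

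\medskip\noindent{\bf Step 3: Conclusion.} We have $\dot Q=[[\dot Q,P],P]$ and $\dot Q_\od=[[\dot Q,P^0],P^0]$. Subtracting, we get $\dot N_2=[[\dot Q,P],Q]+[[\dot Q,Q],P^0]$. By cyclicity of the trace,
$$\tr(\Theta\dot N_2)=-\tr\big([\dot Q,P]Y\big)-\tr\big([\dot Q,Q]Y^0\big).$$
By \eqref{rules} and \eqref{lip}, both products are bounded in $\cA_1^\Sigma$, hence in $\gS_1$, by $C(1+L\|\Gamma\|_\cQ)\|\dot z\|$.
\end{proof}

\subsection{Admissibility of the bare and screened potentials}

We show that $(0,-\alpha n)$ and $(0,-an)$ are $M'$-admissible for small $\alpha$, with $M'$ depending only on $b$ and $M$.

In case (i), the Cauchy-Schwarz inequality gives $\|\nu*|\cdot|^{-1}\|_{L^\infty}\le2\sqrt\pi\|\nu\|_\gC\le b$ for both densities. The resolvent bound holds with the constant $1/(1-b)$, and $\|\nu\|_*\le C$ by \eqref{compare}.

In case (ii), consider any potential $V=\theta U$, where $\theta$ is a real function with $|\theta|\le1$. With $G=\mathbf 1_\Lambda(D^0)^{-1}$, we have on $\cH_\Lambda$
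$$(D^0+V)^{-1}=G-G\sqrt U\,\theta\big(1+\sqrt UG\sqrt U\,\theta\big)^{-1}\sqrt UG.$$
By Kato's inequality $U\le\frac\pi2ME$, it follows that $\|E^{1/2}(D^0+V)^{-1}E^{1/2}\|\le1+\frac{\pi M}{2(1-b)}$. This settles the bare potential. For the screened one, define
$$g(t)=\Big(1+\frac{2\alpha}{3\pi}\log_+\frac\lambda{\max(t,1)}\Big)^{-1},\qquad\widetilde g(k)=g(0)+\int_0^\infty\frac{|k|^2}{|k|^2+t^2}\,g'(t)\,dt.$$
The function $g$ increases to $1$, and $0\le tg'(t)\le\alpha$. Therefore
$$|\widetilde g(k)-g(|k|)|\le\alpha\int_0^\infty\Big|\frac{|k|^2}{|k|^2+t^2}-\chi(t<|k|)\Big|\frac{dt}t\le C\alpha.$$
By \eqref{aL}, also $|a(k)/\alpha-g(|k|)|\le C\alpha$. Hence $\|an-\alpha\widetilde gn\|_*\le C\alpha$. The potential of $\alpha\widetilde gn$ is the convolution of $\alpha n$ with
$$\frac1{|x|}\Big(g(0)+\int_0^\infty e^{-t|x|}g'(t)\,dt\Big)\in\Big[0;\frac1{|x|}\Big],$$
so it is bounded in modulus by $U$. Thus $(0,-\alpha\widetilde gn)$ is admissible, and for small $\alpha$ so is the nearby point $(0,-an)$.

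\subsection{End of the proof of Theorem \ref{th3}}

Fix $\delta>0$ so that all points within distance $2\delta$ of $(0,-an)$ are $2M'$-admissible. Let $C_1$ be the bound on $\|Q_z\|_\cQ$ for $2M'$-admissible $z$ given by \eqref{lip}, and
$$\mathcal B=\{(Q,\nu)\in\cX:\ \|Q\|_\cQ\le C_1,\ \|\nu+an\|_*\le\delta\}.$$
If $\alpha C_1\le\delta$ and $(Q,\nu)\in\mathcal B$, then $z=(\Gamma,\nu)=(\alpha Q,\nu)$ is $2M'$-admissible. The second component of $F$ is $-an+\Xi(z)$, where
$$\Xi(z)=a\big(\rho_{\cK\Gamma}+\rho_{N_1}+\rho_{N_2}\big).$$
By \eqref{dens}, \eqref{lip}, Lemma \ref{gauge} and the bounds $a\le\alpha$ and $aL\le C$,
$$\|\dot\Xi\|_*\le C\|\dot\Gamma\|_\cQ+C(\alpha+\|\Gamma\|_\cQ)\|\dot z\|.$$
Integrating along $t\mapsto tz$, we get $\|\Xi(z)\|_*\le C\alpha$ on $\mathcal B$, and also at the initial point $(0,-\alpha n)$. So for small $\alpha$, the map $F$ sends both $\mathcal B$ and the initial point into $\mathcal B$.

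On the convex set $\mathcal B$, the derivatives of the two components of $F$ in a direction $(\dot Q,\dot\nu)$ are bounded respectively by
$$C\big(\alpha\|\dot Q\|_\cQ+\|\dot\nu\|_*\big)\qquad\text{and}\qquad C\alpha\big(\|\dot Q\|_\cQ+\|\dot\nu\|_*\big).$$
Hence $F$ is a contraction with constant $C\sqrt\alpha$ for the norm $\sqrt\alpha\|Q\|_\cQ+\|\nu\|_*$. In this norm the first iterate is within $C\sqrt\alpha$ of the fixed point, which gives the stated rate.

The fixed point solves \eqref{scf} and is neutral by Proposition \ref{main}. Lemma \ref{Phi} gives $|D_Q|\ge cE$. By \eqref{bbhs} and Kato's inequality $\cD\ge0$,
$$\cE(Q+\gamma)-\cE(Q)\ge(c-\pi\alpha/4)\tr(E\gamma^2).$$
So $Q$ is the unique minimizer when $\alpha$ is small.\qed

\begin{remark}
The closed formula for $B_\Lambda$ quoted in \cite{HLS1} differs from the exact response \eqref{B} by a bounded function; see \cite{GLS2}. Using it in \eqref{algo} changes the second component of $F$ by a term of size and Lipschitz constant $O(\alpha)$. Theorem \ref{th3} therefore holds with either choice.
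\end{remark}

\subsection{Proof of Proposition \ref{kappa}}

Evans, Perry and Siedentop \cite{EPS} proved that $|x|^{-1}\le\frac12(\frac\pi2+\frac2\pi)E$ as forms on the range of $1-P^0$. The same holds on the range of $P^0$, by charge conjugation, and for any center, by translation. We integrate over the centers and use $-P^0/E\le\mathbf 1_\Lambda(D^0)^{-1}\le(1-P^0)/E$. This gives the general bound.

If $n$ is radial, Newton's theorem gives $U\le\alpha Z/|x|$. It thus suffices to show that the compact self-adjoint operator $|x|^{-1/2}\mathbf 1_\Lambda(D^0)^{-1}|x|^{-1/2}$ has norm at most $1$. Without cut-off this is known (see \cite{CPV}). We argue by partial waves in momentum space, as in \cite{EPS,Mu}.

If the bound fails, then $D^0-\kappa/|x|$ has a nontrivial kernel on $\cH_\Lambda$ for some $0<|\kappa|<1$. By charge conjugation we may take $\kappa>0$. We may also choose an element $(f,g)$ of the kernel whose upper and lower components have orbital angular momenta $\ell$ and $\ell'=\ell\pm1$. In momentum space $1/|x|$ is the operator $\sC$. On $\{|p|\le\Lambda\}$, with $\sigma$ the Pauli matrices,
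$$(1-\kappa\sC)f+\sigma\cdot p\,g=0,\qquad(1+\kappa\sC)g=\sigma\cdot p\,f.$$
Suppose that $\sC\le h(|p|)$ in the sector $\ell$ and $\sC\le\widetilde h(|p|)$ in the sector $\ell'$, for positive functions $h$ and $\widetilde h$. Eliminating $g$, we find
$$\int\Big(1-\kappa h+\frac{|p|^2}{1+\kappa\widetilde h}\Big)|f|^2dp\le0.$$
Since $\kappa<1$, this forces $f=g=0$ as soon as
\begin{equation}\label{hh}
(h-1)(1+\widetilde h)\le|p|^2.
\end{equation}

In each sector, $\sC$ has a positive radial kernel. Schur's test then gives $\sC\le(\sC\varphi)/\varphi$ for every positive radial profile $\varphi$. If $\ell\ge1$, the profile $|p|^{-2}$ and \eqref{riesz} allow us to take $h=\frac2\pi|p|$ and $\widetilde h=\frac\pi2|p|$, which satisfy \eqref{hh}.

If $\ell=0$, then $\ell'=1$. We use the radial Fourier transforms of $e^{-|x|}/|x|$ in these two sectors. With $t=|p|$, they are the positive functions
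$$f_0=\frac1{1+t^2},\qquad g_0=\frac1t\Big(\frac{\arctan t}t-\frac1{1+t^2}\Big).$$
The corresponding transforms of $e^{-|x|}/|x|^2$ are
$$\sC f_0=\frac{\arctan t}t=f_0+tg_0,\qquad\sC g_0=\frac1t\Big(1-\frac{\arctan t}t\Big)=tf_0-g_0.$$
Thus $h-1=tg_0/f_0$ and $1+\widetilde h=tf_0/g_0$, and \eqref{hh} holds with equality. This contradiction ends the proof.\qed

\end{document}
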